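\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{question}[master]{Question}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[master]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Gu}{\mathbb{G}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\LIso}{\mathrm{LIso}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fra}{Fra\"\i ss\'e }

\begin{document}
\title[Automatic continuity]{Automatic continuity for the Gurarij space and the Poulsen simplex}
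\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homomorphism from the linear isometry group $\LIso(\Gu)$ of the real Gurarij space into a separable topological group is continuous. This answers a question of Sabok. We prove the same for the group $\Aut(\Po)$ of affine homeomorphisms of the Poulsen simplex. Inside each of the two groups we construct, as a limit of actions of finite groups, a non-archimedean Polish group with ample generics. We then show that automatic continuity passes from three generic conjugates of this subgroup to the whole group.

We also show that $\LIso(\Gu)$ and $\Aut(\Po)$ have a unique Polish group topology, have no proper subgroups of countable index, and have the Bergman property. Every action of $\LIso(\Gu)$ by homeomorphisms on a compact metrizable space has a fixed point.
\end{abstract}
\maketitle

\section*{Introduction}

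A Polish group $G$ has the \emph{automatic continuity property} if every abstract homomorphism from $G$ into a separable topological group is continuous. The topology of such a group is determined by its multiplication, and theorems about its continuous actions on separable objects become theorems about all its actions on them. We refer to \cite{RoSu} for a recent account of the subject.

The best known source of examples is the theory of generic representations. A Polish group has \emph{ample generics} if, for each $k\geq 1$, its diagonal conjugation action on $k$-tuples has a comeager orbit; in other words, if every finitely generated free group has a generic representation in it. Kechris and Rosendal \cite{KeRo} proved that such groups have the automatic continuity property. Ample generics are usually obtained by extending finitely many partial automorphisms to automorphisms of a finite structure (the \emph{Hrushovski property}), and then amalgamating the resulting finite actions.

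Automorphism groups of metric structures rarely have ample generics, but several of them contain a dense subgroup that has ample generics in a finer topology. Ben Yaacov, Berenstein and Melleray \cite{BBM} used this, together with the metric of uniform convergence, to prove automatic continuity for the group of probability measure preserving transformations. Tsankov \cite{Ts} treated the unitary group, and Sabok \cite{Sa} the isometry groups of the Urysohn space and sphere, by a general method that Malicki \cite{Ma} later simplified. Sabok asked in \cite{Sa} whether the linear isometry group $\LIso(\Gu)$ of the Gurarij space has the automatic continuity property. To our knowledge, the question has remained open.

None of these approaches applies to $\Gu$ as it stands. Doucha and Malicki \cite{DoMa} proved that no infinite countable group has a generic representation in $\LIso(\Gu)$, so there are no ample generics. The uniform metric is discrete, because distinct extreme points of the unit ball of the $L_1$-space $\Gu^*$ are at distance $2$. Finally, the Hrushovski property, on which \cite{Sa} and \cite{Ma} rely, is false for normed spaces. Indeed, every finite-dimensional space carries an inner product invariant under its isometries. So if four unit vectors in a plane lie on no ellipse centered at $0$, the isometries between their spans cannot all be extended to isometries of a finite-dimensional superspace.

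Our starting point is the method of \cite{DoMa}, where generic representations are built as \fra limits of finite actions from two ingredients: finite approximability, and an amalgamation that carries the actions along. We do not try to obtain these for all partial isometries. We build the space together with a chain of finite group actions, so that the amalgamation is exact, while arbitrary isometries are only approximated. The Poulsen simplex $\Po$ can be handled by the same construction, and we treat both objects at once.

The results are as follows. We first construct the dual ball of $\Gu$, and the simplex $\Po$, as inverse limits of polytopes $S_n$ in such a way that an automorphism that almost fixes the projection onto $S_n$ can be approximated by one that fixes it exactly and comes from a finite group (Theorem~\ref{thm:approx}). The latter automorphisms are dense in a non-archimedean Polish group $K$, and we prove (Theorem~\ref{thm:ample}) that $K$ has ample generics.

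Next we give a general criterion (Theorem~\ref{thm:transfer}) for transferring automatic continuity from a subgroup to the ambient group. It asks that products of three generic conjugates of any basic open subgroup be somewhere dense, and it needs neither a uniform metric nor exact homogeneity. We verify it for $K$ (Theorem~\ref{thm:position}) by an argument in finite-dimensional convexity. It follows (Theorem~\ref{thm:main}) that $\LIso(\Gu)$ and $\Aut(\Po)$ have the automatic continuity property. We deduce (Corollaries~\ref{cor:algebra} and~\ref{cor:dynamics}) that both groups have a unique Polish group topology, no proper subgroups of countable index, and the Bergman property, and that the results of \cite{BLLM} on their minimal flows hold for all their actions on compact metrizable spaces.

Several other ideas are borrowed. The inverse limits are those given by the representing matrices of Lazar and Lindenstrauss \cite{LaLi}. The special role of subspaces with unique norm-preserving extensions goes back to Lusky; see also Ben Yaacov and Henson \cite{BYHe}. Our amalgamation modifies the relatively independent joining, which is the standard amalgam of measure algebras. The use of category-preserving maps follows Melleray and Tsankov \cite{MeTs}, and bounded products of conjugates of stabilizers are familiar from simplicity proofs such as \cite{TeZi}.

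\section*{Terminology and basic facts}

A subset of a group is \emph{countably syndetic} if countably many of its left translates cover the group. A Polish group is \emph{$k$-Steinhaus} if $W^k$ is a neighborhood of the identity for every symmetric countably syndetic set $W$ containing the identity. Such groups have the automatic continuity property, by Rosendal and Solecki \cite{RoSo}. We write $g^w=w^{-1}gw$.

\begin{fact}[{\cite[Section 6]{KeRo}}]\label{fact:KR}
Let $K$ be a Polish group with ample generics. Then $K$ is $10$-Steinhaus. Moreover, if $K$ is the union of an increasing sequence of symmetric sets $W_l$, then $W_l^{10}$ is a neighborhood of the identity for some $l$.
\end{fact}

\begin{fact}[Rosendal; see {\cite[Proposition 3.2]{BMT}}]\label{fact:orbit}
Let a Polish group $K$ act continuously and topologically transitively on a Polish space. Suppose that for every neighborhood $V$ of the identity, every non-empty open set contains a non-empty open set $O$ such that $V\cdot O_1\cap O_2\neq\emptyset$ for all non-empty open $O_1,O_2\subseteq O$. Then there is a comeager orbit.
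\end{fact}

All scalars are real. The \emph{Gurarij space} $\Gu$ is the unique separable Banach space such that, for finite-dimensional $E\subseteq F$ and $\varepsilon>0$, every isometric embedding $E\to\Gu$ extends to a $(1+\varepsilon)$-isomorphic embedding $F\to\Gu$. The \emph{Poulsen simplex} $\Po$ is the unique non-trivial metrizable Choquet simplex whose extreme points are dense.

We work in two cases simultaneously. In the \emph{simplex case}, a \emph{convex set} is a non-empty compact convex set, and a \emph{morphism} is a continuous affine map. In the \emph{symmetric case}, convex sets are in addition symmetric about $0$, and morphisms are odd. A \emph{quotient map} is a surjective morphism. Let $S$ be $\Po$ in the simplex case, and the weak$^*$ compact unit ball of $\Gu^*$ in the symmetric case. Let $G$ be the group of bijective morphisms $S\to S$, with the topology of uniform convergence. Thus $G$ is $\Aut(\Po)$ or, by duality, $\LIso(\Gu)$ with the strong operator topology. For maps into a finite-dimensional normed space, $\|\cdot\|$ denotes the supremum norm.

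The following is the dual form of standard facts about $\Gu$ and $\Po$. See \cite{Lu,LOS} for (1), \cite{KuSo} for (2) and (3) in the symmetric case, and \cite{Lup} for a uniform treatment of all three statements in both cases.

\begin{fact}\label{fact:hom}
\begin{enumerate}
\item Consider the inverse limit, under quotient maps, of a sequence of finite-dimensional simplices (in the symmetric case, of unit balls of spaces $\ell_1^d$). If it has more than one point and its extreme points are dense, then it is isomorphic to $S$.
\item Every finite-dimensional convex set is a quotient of $S$.
\item If $f,f'$ are quotient maps from $S$ onto the same finite-dimensional convex set and $\varepsilon>0$, then $\|fg-f'\|<\varepsilon$ for some $g\in G$.
\end{enumerate}
\end{fact}

Combining (2) and (3) gives the \emph{lifting property}: if $\pi:J\to C$ and $f:S\to C$ are quotient maps, with $J$ finite-dimensional, and $\varepsilon>0$, then there is a quotient map $e:S\to J$ with $\|\pi e-f\|<\varepsilon$.

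We use two elementary facts about a convex set $C\subseteq\Rea^d$ with non-empty interior. If $L$ is a linear surjection, then $L(\inte C)=\inte L(C)$. If convex sets $C^l$ converge to $C$ in the Hausdorff metric and $x^l\to x\in\inte C$, then $x^l\in\inte C^l$ for all large $l$.

The \emph{distribution} of a function $\rho$ from a finite set into $\Rea^d$ is the function $y\mapsto|\rho^{-1}(y)|$. In the symmetric case, the finite sets in question carry a fixed-point-free involution $z\mapsto -z$, and functions on them are required to be odd. With this convention:
\begin{enumerate}
\item[(D1)] if $\rho,\rho'$ have the same distribution, then $\rho\sigma=\rho'$ for some bijection $\sigma$ between their domains;
\item[(D2)] every finitely supported $\nu:\Rea^d\to\Nat$ is a distribution, provided that, in the symmetric case, $\nu(-y)=\nu(y)$ for all $y$ and $\nu(0)$ is even.
\end{enumerate}
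Here $0\in\Nat$. We write $|\nu|=\sum_y\nu(y)$.

\section{Finite approximability}

In this section we present $S$ as a limit of polytopes whose finite symmetry groups approximate $G$, and do so relative to each of the polytopes.

\subsection{Towers}
Let $\Omega_0\subseteq\Omega_1\subseteq\ldots$ be finite sets with $|\Omega_0|=1$. We give $\Rea^{\Omega_m}$ the $\ell_1$-norm and regard it as a subspace of $\Rea^{\Omega_{m+1}}$. In the symmetric case, let $S_m$ be the unit ball of $\Rea^{\Omega_m}$. In the simplex case, let $S_m$ be the simplex $\{x\geq 0:\|x\|\leq 1\}$. Let $Z_m$ be the set of non-zero vertices of $S_m$, and $\Lambda_m$ the finite group of linear maps of $\Rea^{\Omega_m}$ that permute $Z_m$. So $\Lambda_m$ is the group of signed permutations, respectively permutations, of the coordinates. The interior and the boundary of $S_m$ are taken in $\Rea^{\Omega_m}$.

\begin{defin}
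A \emph{tower} consists of sets $\Omega_m$ as above and linear maps $r_m:\Rea^{\Omega_{m+1}}\to\Rea^{\Omega_m}$, equal to the identity on $\Rea^{\Omega_m}$, such that the distribution $\nu_m$ of $r_m$ on $Z_{m+1}\setminus Z_m$ is $\Lambda_m$-invariant and supported in $\inte S_m$.
\end{defin}

By (D2), a tower built up to level $m$ can be continued using any finitely supported $\Lambda_m$-invariant function $\nu_m:\inte S_m\to 2\Nat$. For $n\leq m$, we also write $r_n$ for the composite map $\Rea^{\Omega_m}\to\Rea^{\Omega_n}$. It is a contraction that maps $S_m$ onto $S_n$, and hence $\inte S_m$ onto $\inte S_n$. In particular,
\begin{equation}\label{eq:interior}
r_n(Z_m\setminus Z_n)\subseteq\inte S_n.
\end{equation}
Writing a point of $S_m$ as a convex combination of vertices, we obtain
\begin{equation}\label{eq:unique}
x\in S_m\text{ and } r_nx\in\partial S_n\quad\Longrightarrow\quad x=r_nx.
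\end{equation}

Suppose that $\supp\nu_m$ is $2^{-m}$-dense in $S_m$ for every $m$. Let $p_m$ be the projections of the inverse limit of $(S_m,r_m)$. We regard $S_m$ as a subset of the limit, by continuing $x\in S_m$ constantly at all higher levels. The points of $\bigcup_mZ_m$ are extreme in the limit, and they are dense because $p_m(Z_{m+1})$ is $2^{-m}$-dense in $S_m$. By Fact~\ref{fact:hom}, we may identify the limit with $S$. By \eqref{eq:unique}, each point of $\partial S_n$ has exactly one preimage under $p_n$.

The sets
\[ U(n,\delta)=\{g\in G:\|p_ng-p_n\|<\delta\} \]
form a neighborhood basis at the identity of $G$. They are symmetric, and $U(n,\delta)U(n,\delta')\subseteq U(n,\delta+\delta')$.

Call $g\in G$ \emph{finitary} if $p_0g=p_0$ and, for all large $m$, there is $\lambda\in\Lambda_m$ with $p_mg=\lambda p_m$. The finitary elements form a group. If $\lambda\in\Lambda_m$, then $r_m$ and $\lambda r_m$ have the same distribution on $Z_{m+1}$, so by (D1) there is $\lambda'\in\Lambda_{m+1}$ with $r_m\lambda'=\lambda r_m$. Repeating this, we see that every $\lambda\in\Lambda_m$ with $r_0\lambda=r_0$ has a \emph{finitary extension}, that is, a finitary $g$ with $p_mg=\lambda p_m$.

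\subsection{The approximation theorem}
Condition (b) below is needed only in the next section.

\begin{thm}\label{thm:approx}
There is a tower with the following properties.
\begin{enumerate}
\item[(a)] The set $\supp\nu_m$ is $2^{-m}$-dense in $S_m$.
\item[(b)] We have $\nu_m=N_m\mu_m$, where $\mu_m$ takes values in $\Nat$ and $N_m=2|Z_m|\cdot|\mu_m|!$. For all $n\leq m$ and $\alpha\in r_n(Z_m\setminus Z_n)$, the centroid of the fiber $\{x\in S_m:r_nx=\alpha\}$ belongs to $\supp\mu_m$.
\item[(c)] For every $n$ and every neighborhood $O$ of the identity in $G$, there is $\delta>0$ such that every $u\in U(n,\delta)$ lies in $Ov$ for some finitary $v$ with $p_nv=p_n$.
\end{enumerate}
\end{thm}

The element $v$ will come from a matching of $Z_{M+1}$ with itself, for a large $M$. We let the multiplicities $\nu_M(y)$ grow rapidly as $\|y\|$ decreases, and look for partners of smaller norm. The next lemma provides them.

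\begin{defin}
Let $n\leq m\leq M$. A morphism $q:S_M\to S_m$ is an \emph{$(n,\delta)$-projection} if $\|r_nq-r_n\|\leq\delta$ on $S_M$, and every point of $S_m$ is within $\delta$ of $q(S_M)$.
\end{defin}

The restriction of $r_m$ to $S_M$ is an $(n,\delta)$-projection for every $\delta$.

\begin{lem}\label{lem:descent}
Suppose that a tower has been built up to level $m$, and let $n\leq m$ and $0<\varepsilon\leq 1$. There are $\delta,\kappa>0$ such that the following holds for every continuation to a level $M\geq m$ and all $(n,\delta)$-projections $q,q':S_M\to S_m$. First, $\|q(0)\|<\varepsilon$. Second, if $x\in S_M$ and $\|q(x)-r_nx\|\geq\varepsilon$, then there is $y\in\inte S_M$ with
\[ r_ny=r_nx,\qquad \|y\|\leq\|x\|-\kappa,\qquad \|q'(y)-q(x)\|<\varepsilon. \]
\end{lem}

\begin{proof}
The symbols $\approx$ and $o(1)$ refer to errors that tend to $0$ with $\delta$, uniformly in the continuation and in $M,q,q',x$.

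If $z$ is a vertex of $S_n$, then $r_nq(z)\approx z$. By \eqref{eq:unique} and compactness of $S_m$, we get $q(z)\approx z$. Hence $q(\alpha)\approx\alpha$ for all $\alpha\in S_n$, and likewise for $q'$. In particular $q(0)\approx 0$, which proves the first assertion. Since $x$ is a convex combination of points of $Z_M$, with total weight $\|x\|$, and of $0$, we also have $\|q(x)\|\leq\|x\|+o(1)$.

For each basis vector $z$ of $\Rea^{\Omega_m}$ choose $j(z)\in S_M$ with $\|q'(j(z))-z\|\leq\delta$, and extend $j$ linearly. Then $j$ is a contraction and $j(S_m)\subseteq S_M$. We have $q'j(b)\approx b$ for every vertex $b$ of $S_m$, and hence for every $b\in S_m$. Consequently $r_nj(b)\approx r_nb$ on $S_m$.

Now put $\alpha=r_nx$ and $b=q(x)$, so that $r_nb\approx\alpha$. Write $b=b_0+b_1$, where $b_0$ is supported on $\Omega_n$ and $b_1$ on $\Omega_m\setminus\Omega_n$. Then
\[ \varepsilon-\delta\leq\|b-r_nb\|=\|b_1-r_nb_1\|\leq 2\|b_1\|, \]
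so $\|b_1\|\geq\varepsilon/3$ if $\delta$ is small. By \eqref{eq:interior}, there is $\theta>0$, depending only on the tower up to level $m$, such that for every $z\in Z_m\setminus Z_n$ we have $\|r_nz\|\leq 1-\theta$ and, in the simplex case, all coordinates of $r_nz$ are at least $\theta$. Put $c=\theta\varepsilon/3$. Then $\|r_nb\|\leq\|b\|-c$ and, in the simplex case, all coordinates of $r_nb$ are at least $c$. In both cases, $S_n$ contains the ball of radius $c$ around $r_nb$ in $\Rea^{\Omega_n}$.

Let $t=\varepsilon/4$, and define
\[ \alpha'=\alpha+\frac{1-t}{t}\bigl(\alpha-r_nj(b)\bigr),\qquad y=(1-t)j(b)+t\alpha'. \]
Then $r_ny=\alpha$. Since $\alpha'\approx\alpha\approx r_nb$, both $\alpha$ and $\alpha'$ lie in $\inte S_n$ for small $\delta$, and so $y\in S_M$. Moreover,
\[ \|y\|\leq(1-t)\|b\|+t(\|b\|-c)+o(1)\leq\|x\|-tc+o(1), \]
and $q'(y)\approx(1-t)b+t\alpha$, which is within $2t=\varepsilon/2$ of $b$. Put $\kappa=tc/2$. For small $\delta$, both required inequalities hold strictly. The fiber of $r_n$ over $\alpha$ meets $\inte S_M$, so a small move of $y$ inside this fiber puts it in $\inte S_M$.
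\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Once level $m$ is built, we fix, for all $n\leq m$ and $k\geq 1$, numbers $\delta(n,m,k)$ and $\kappa(n,m,k)$ given by Lemma~\ref{lem:descent} for $\varepsilon=1/k$.

Suppose that level $M$ is built. For all $n\leq m\leq M$ and $1\leq k\leq M$, choose a finite $1/M$-dense subset of the set of $(n,\delta(n,m,k))$-projections $S_M\to S_m$; the latter is a bounded set in a finite-dimensional space. Call $(n,m,k,q)$ a \emph{task} at level $M$ if $q$ is one of the chosen maps. Let $\kappa$ be the least of the corresponding numbers $\kappa(n,m,k)$, or $1$ if $M=0$. For each task, apply Lemma~\ref{lem:descent} to the two ordered pairs $(q,r_m)$ and $(r_m,q)$, and choose one point $y$ for each $x$ to which the lemma applies. This gives finitely many partial functions from $S_M$ to $\inte S_M$, each of which lowers the norm by at least $\kappa$.

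Start with a finite subset of $\inte S_M$ that is $2^{-M}$-dense in $S_M$ and contains the centroids listed in (b). These centroids lie in $\inte S_M$, because by \eqref{eq:interior} the corresponding fibers meet $\inte S_M$. Add the values of our partial functions on $Z_M$, and close the resulting set under $\Lambda_M$ and under the partial functions. As $\Lambda_M$ is finite and preserves the norm, we obtain a finite set $Y\subseteq\inte S_M$. Put $L=|Y|+|Z_M|$ and
\[ \mu_M(y)=L^{\lceil(1-\|y\|)/\kappa\rceil}\qquad(y\in Y), \]
with $\mu_M=0$ outside $Y$. Build level $M+1$ from $\nu_M=N_M\mu_M$, where $N_M$ is as in (b). Then (a) and (b) hold. For $y\in Y$ we have $\nu_M(y)\geq L$, and $\nu_M(x)\leq\nu_M(y)/L$ whenever $\|x\|\geq\|y\|+\kappa$. Therefore
\begin{equation}\label{eq:capacity}
\nu_M(y)\geq|Z_M|+\sum_{\|x\|\geq\|y\|+\kappa}\nu_M(x).
\end{equation}

We claim that for every task $(n,m,k,q)$ at level $M$ there is $\lambda\in\Lambda_{M+1}$ with
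\begin{equation}\label{eq:task}
r_n\lambda=r_n\quad\text{and}\quad\|r_m\lambda-qr_M\|\leq 2/k\ \text{ on }S_{M+1}.
\end{equation}
Consider the bipartite graph on two copies of $Z_{M+1}$ in which a left vertex $z$ is adjacent to a right vertex $z'$ if
\[ r_nz=r_nz'\quad\text{and}\quad\|q(r_Mz)-r_mz'\|<2/k. \]
Call a left vertex $z$ \emph{central} if $\|q(r_Mz)-r_nz\|<1/k$, and a right vertex $z'$ central if $\|r_mz'-r_nz'\|<1/k$.

Let $z$ be a non-central left vertex. The partial function attached to $(q,r_m)$ sends $r_Mz\in Y\cup Z_M$ to a point $y\in Y$, and $z$ is adjacent to all $\nu_M(y)$ right vertices $z'$ with $r_Mz'=y$. By \eqref{eq:capacity}, at most $\nu_M(y)$ vertices $z$ lead to the same $y$. So some matching covers all non-central left vertices. Using $(r_m,q)$, we see in the same way that some matching covers all non-central right vertices.

Now restrict the graph to one fiber of $r_n$. Its two sides have the same size, say $s$, and every central left vertex is adjacent to every central right vertex. Let $A$ be a set of left vertices, and $A'$ the set of their neighbors. If $A$ contains no central vertex, then $|A'|\geq|A|$ by the first matching. Otherwise, the $s-|A'|$ right vertices outside $A'$ are non-central, and the second matching sends them injectively into the complement of $A$. Again $|A'|\geq|A|$. By Hall's theorem, the graph has a perfect matching.

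In the symmetric case, the graph is invariant under $z\mapsto -z$. A perfect matching projects to a $2$-regular bipartite multigraph on the pairs $\{z,-z\}$. This multigraph has a perfect matching, which lifts to an odd perfect matching of our graph. In both cases we thus get $\lambda\in\Lambda_{M+1}$ such that each $z$ is adjacent to $\lambda z$. Then \eqref{eq:task} holds on $Z_{M+1}$, and it holds at $0$ because $\|q(0)\|<1/k$. By convexity it holds on $S_{M+1}$, and the claim is proved.

It remains to check (c). Choose $m\geq n$ and $k$ with $U(m,5/k)\subseteq O$, put $\delta=\delta(n,m,k)$, and let $u\in U(n,\delta)$. Viewed as maps $S\to S$, the projections $p_M$ converge uniformly to the identity. So there is $M\geq\max(m,k)$ with
\[ \|p_mu-p_mup_M\|<\min(\delta,1/k). \]
Since $p_mu$ maps $S$ onto $S_m$, its restriction to $S_M$ is an $(n,\delta)$-projection. Take a task $(n,m,k,q)$ at level $M$ with $q$ within $1/k$ of this restriction. Let $\lambda$ be as in \eqref{eq:task}, and let $v$ be a finitary extension of $\lambda$. Then $p_nv=p_n$ and $\|p_mv-p_mu\|<5/k$. Thus $uv^{-1}\in O$.
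\end{proof}

We fix this tower for the rest of the paper.

\section{Finite approximability and ample generics}

Let $D$ be the set of all maps $p_ng$, where $n\in\Nat$ and $g$ is finitary. Each of them has the form $r_n\lambda p_m$ with $\lambda\in\Lambda_m$, so $D$ is countable. The finitary group acts faithfully on $D$ by $g\cdot d=dg^{-1}$. Let $K$ be its closure in the Polish group $\Sym(D)$.

If finitary elements $g_l$ converge in $\Sym(D)$, then for every $n$ the sequences $p_ng_l$ and $p_ng_l^{-1}$ are eventually constant. Their limits define two mutually inverse morphisms of $S$. This gives a continuous injective homomorphism $K\to G$. We regard $K$ as a subgroup of $G$, with its own finer topology. Since every element of $D$ factors through some $p_m$, the open subgroups
\[ V_n=\{g\in K:p_ng=p_n\} \]
form a neighborhood basis at the identity of $K$, and $V_0=K$. Taking inverses in Theorem~\ref{thm:approx}(c), we see that for every $n$ and every neighborhood $O$ of the identity in $G$,
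\begin{equation}\label{eq:open}
U(n,\delta)\subseteq V_nO\quad\text{for some }\delta>0.
\end{equation}

\begin{thm}\label{thm:ample}
The group $K$ has ample generics.
\end{thm}

\begin{proof}
Fix $k\geq 1$. For $\lambda\in\Lambda_m^k$ with $r_0\lambda_i=r_0$ for all $i$, put
\[ O(m,\lambda)=\{g\in K^k:p_mg_i=\lambda_ip_m\text{ for all }i\leq k\}. \]
This set is open and non-empty. Every non-empty open subset of $K^k$ contains a finitary tuple, and hence contains a set of this form for each large $m$. Also, $K^k=O(0,1)$. By Fact~\ref{fact:orbit}, it therefore suffices to prove the following amalgamation property:

\medskip
if $n\leq m$ and $O(m,\lambda),O(m,\lambda')\subseteq O(n,\gamma)$, then there are $h\in V_n$ and $g\in O(m,\lambda)$ with $hgh^{-1}\in O(m,\lambda')$.
\medskip

The assumption gives $r_n\lambda_i=\gamma_ir_n=r_n\lambda'_i$. Write $N=N_m$ and $\mu=\mu_m$, and let $\rho$ be the restriction of $r_m$ to $Z_{m+1}$. Its distribution is $\nu=\one_{Z_m}+N\mu$. We construct a function $\pi:S_m\times S_m\to\Nat$ that has both marginals equal to $\nu$, is supported on the pairs $(x,x')$ with $r_nx=r_nx'$, and is invariant under each $(\lambda_i,\lambda_i')$.

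For $\alpha\in r_n(\supp\nu)$, let $A_\alpha=\{x\in S_m:r_nx=\alpha\}$. If $\alpha\in Z_n$, then $A_\alpha=\{\alpha\}$ by \eqref{eq:unique}, and we put $\pi_\alpha=\one_{(\alpha,\alpha)}$. Otherwise, let $c$ be the centroid of $A_\alpha$, and let $j=|Z_m\cap A_\alpha|$. If $j=0$, let $\mu_\alpha$ be the restriction of $\mu$ to $A_\alpha$, and put
\[ \pi_\alpha=\frac{N}{|\mu_\alpha|}\,\mu_\alpha\otimes\mu_\alpha. \]
If $j>0$, then $\mu(c)\geq 1$ by Theorem~\ref{thm:approx}(b). In this case, let $\mu_\alpha$ be the restriction of $\mu-\one_c$ to $A_\alpha$, and put
\[ \pi_\alpha=\sum_{z\in Z_m\cap A_\alpha}\bigl(\one_{(z,c)}+\one_{(c,z)}\bigr)+(N-j)\one_{(c,c)}+\frac{N}{|\mu_\alpha|}\,\mu_\alpha\otimes\mu_\alpha, \]
omitting the last term if $\mu_\alpha=0$. By the choice of $N$, each $\pi_\alpha$ takes values in $\Nat$. Both of its marginals equal the restriction of $\nu$ to $A_\alpha$. Let $\pi=\sum_\alpha\pi_\alpha$.

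The maps $\lambda_i$ and $\lambda'_i$ preserve $Z_m$ and $\mu$. Both carry $A_\alpha$ affinely onto $A_{\gamma_i\alpha}$, and so centroid to centroid. Hence $\pi$ is invariant under $(\lambda_i,\lambda'_i)$. In the symmetric case it is invariant under $(x,x')\mapsto(-x,-x')$ for the same reason, and then $\pi(0,0)$ is even because $|\pi|=|Z_{m+1}|$ is even.

By (D2) and (D1), there is $\rho':Z_{m+1}\to S_m$ such that $(\rho,\rho')$ has distribution $\pi$. In particular, $r_n\rho'=r_n\rho$. By (D1) again, there are $\tau,\sigma_1,\ldots,\sigma_k\in\Lambda_{m+1}$ with
\[ \rho\tau=\rho',\qquad\rho\sigma_i=\lambda_i\rho,\qquad\rho'\sigma_i=\lambda'_i\rho'. \]
Let $h$ and $g_i$ be finitary extensions of $\tau$ and $\sigma_i$. Then $h\in V_n$ and $g\in O(m,\lambda)$. Finally, $\rho\tau\sigma_i\tau^{-1}=\lambda'_i\rho'\tau^{-1}=\lambda'_i\rho$, so $hgh^{-1}\in O(m,\lambda')$.
\end{proof}

\begin{rem}
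The usual relatively independent joining would require several copies of each vertex of $S_m$ at the next level. That would destroy \eqref{eq:unique}, which we need again below. This is why the vertices are coupled with centroids.
\end{rem}

\section{Automatic continuity}

\subsection{Products of conjugates}
In this subsection, $G$ and $K$ are arbitrary Polish groups.

\begin{thm}\label{thm:transfer}
Let $K\leq G$ with continuous inclusion, and let $(V_n)$ be a neighborhood basis at the identity of $K$ consisting of open subgroups. Suppose that for every $n$, the set $V_n^{w_1}V_n^{w_2}V_n^{w_3}$ is somewhere dense in $G$ for comeager many $w\in G^3$. Then there is $w\in G^3$ such that, for every $n$, the set
\[ V_n^{w_3}V_n^{w_2}V_n^{w_1}V_n^{w_2}V_n^{w_3} \]
is a neighborhood of the identity in $G$. Consequently, if $K$ is $k$-Steinhaus, then $G$ is $10k$-Steinhaus.
\end{thm}

\begin{proof}
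For $w\in G^3$, define $\Phi_w:K^3\to G$ by $\Phi_w(g)=g_1^{w_1}g_2^{w_2}g_3^{w_3}$. Let $Q$ be a countable dense subset of $K$. For $q\in Q^3$, put $a_i=q_i^{w_i}$ and
\[ w'=\bigl(w_1,\ w_2a_1^{-1},\ w_3(a_1a_2)^{-1}\bigr). \]
Then
\[ \Phi_w(V_nq_1\times V_nq_2\times V_nq_3)=V_n^{w'_1}V_n^{w'_2}V_n^{w'_3}\,a_1a_2a_3. \]
For fixed $q$, the map $w\mapsto w'$ is a homeomorphism of $G^3$, since $w_1,w_2,w_3$ can be recovered from $w'$ successively and continuously. So the displayed set is somewhere dense for comeager many $w$. There are only countably many pairs $(n,q)$. Hence we can fix $w$ such that $\Phi_w$ maps every non-empty open set onto a somewhere dense set.

The preimage under $\Phi_w$ of a closed nowhere dense set is then closed and has empty interior. So preimages of meager sets are meager. In particular, the analytic set $A=\Phi_w(V_n\times V_n\times V_n)$ is non-meager. By Pettis' theorem \cite[Theorem 9.9]{Ke}, $A^{-1}A$ is a neighborhood of the identity. This is the set in the statement.

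Now suppose that $K$ is $k$-Steinhaus, and let $W\ni 1$ be a symmetric countably syndetic subset of $G$. Put $W_i=\{g\in K:g^{w_i}\in W^2\}$. If $g^{w_i}$ and $h^{w_i}$ lie in the same left translate of $W$, then $g^{-1}h\in W_i$. Thus the symmetric set $W_i$ is countably syndetic in $K$. It follows that for some $n$ we have $V_n^{w_i}\subseteq W^{2k}$ for $i=1,2,3$. So $W^{10k}$ is a neighborhood of the identity.
\end{proof}

\subsection{Stabilizers in general position}
We return to the groups $G$ and $K$ of the previous sections, and verify the hypothesis of Theorem~\ref{thm:transfer}.

\begin{thm}\label{thm:position}
For every $n$, there is a dense open set of $w\in G^3$ for which $V_n^{w_1}V_n^{w_2}V_n^{w_3}$ is dense in a neighborhood of the identity in $G$.
\end{thm}

Fix $n$, and write $B=S_n$ and $p=p_n$. Powers of $\Rea^{\Omega_n}$ carry the maximum of the $\ell_1$-norms of the coordinates. Call a convex subset of a power of $B$ \emph{full} if each coordinate projection maps it onto $B$. For $x\in B^3$ and $C\subseteq B^3$, let $x_{ij}$ and $C_{ij}$ denote their projections to the coordinates $i,j$. For $w\in G^3$, the set
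\[ C(w)=(pw_1,pw_2,pw_3)(S)\subseteq B^3 \]
is full, and it depends continuously on $w$ in the Hausdorff metric.

\begin{defin}
A full convex set $C\subseteq B^3$ is \emph{regular} if it has non-empty interior and, for every $x\in C$, there are $i<j$ with $x_{ij}\in\inte C_{ij}$.
\end{defin}

Regularity is an open condition on full convex sets. Indeed, suppose that $C^l\to C$, where $C$ is regular. Then $C^l$ has non-empty interior for large $l$. If $x^l\in C^l$ converge to $x$, then $x_{ij}\in\inte C_{ij}$ for some $i<j$, so $x^l_{ij}\in\inte C^l_{ij}$ for large $l$. Compactness does the rest.

\begin{lem}\label{lem:dense}
The set of $w\in G^3$ for which $C(w)$ is regular is open and dense.
\end{lem}

\begin{proof}
Only density remains to be proved. We first show that every full convex set $C\subseteq B^3$ is a limit of regular ones. Fix $o\in\inte B$, with $o=0$ in the symmetric case, and a Euclidean ball $Q\subseteq B^3$ centered at $(o,o,o)$. For $0<t<1$, let $L=(1-t)C+tQ$. Each boundary point of $L$ lies on a Euclidean ball contained in $L$, so $L$ has a unique supporting hyperplane there. Suppose that $x\in L$ and that all three points $x_{ij}$ lie on the boundaries of the sets $L_{ij}$. We then get three non-zero linear functionals supporting $L$ at $x$, the $i$-th of which does not depend on the $i$-th coordinate. They must be proportional, so they depend on no coordinate, which is absurd. Hence $x_{ij}\in\inte L_{ij}$ for some $i<j$.

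For each $i\leq 3$ and each vertex $z$ of $B$, choose $x\in C$ with $x_i=z$; in the symmetric case, make opposite choices for $z$ and $-z$. Let $x^{i,z}$ be obtained from $x$ by replacing $x_j$ with $(1-t)x_j+to$ for both $j\neq i$. The projection of $x^{i,z}$ to the two coordinates other than $i$ lies in the interior of the corresponding projection of $L$. Let $C'$ be the convex hull of $L$ and all the points $x^{i,z}$. It is full and has non-empty interior. Every point of $C'$ either lies in $L$ or is a convex combination giving positive weight to some $x^{i,z}$. So $C'$ is regular. Clearly $C'\to C$ as $t\to 0$.

Now let $w\in G^3$, let $O$ be a neighborhood of the identity in $G$, and take $\delta$ as in \eqref{eq:open}. Choose a regular $C'$ within Hausdorff distance $\delta/3$ of $C(w)$. The convex set
\[ J=\{(x,x')\in C(w)\times C':\|x-x'\|\leq\delta/3\} \]
projects onto both $C(w)$ and $C'$. By the lifting property, there is a quotient map $(e,e'):S\to J$ with $\|e_i-pw_i\|<\delta/3$ for $i\leq 3$. Each $e'_i$ is a quotient map onto $B$. By Fact~\ref{fact:hom}(3), we can find $u_i\in G$ with $pu_i$ so close to $e'_i$ that $C(u)$ is regular and $\|pu_i-pw_i\|<\delta$. Then $u_iw_i^{-1}\in U(n,\delta)\subseteq V_nO$, so $u_i\in V_nw_i'$ for some $w'_i\in Ow_i$. Since $pw'_i=pu_i$, the set $C(w')=C(u)$ is regular.
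\end{proof}

The point of regularity is that the three pairwise projections can be perturbed independently of one another.

\begin{lem}\label{lem:stable}
Let $C=C(w)$ be regular. There is $\eta>0$ such that, whenever $D_{12},D_{13},D_{23}\subseteq B^2$ are full convex sets within Hausdorff distance $\eta$ of $C_{12},C_{13},C_{23}$, there is a convex set $C'\subseteq B^3$ with $C'_{ij}=D_{ij}$ for all $i<j$.
\end{lem}

\begin{proof}
Let $C'=\{x\in B^3:x_{ij}\in D_{ij}\text{ for all }i<j\}$. By symmetry, it suffices to show that $D_{13}\subseteq C'_{13}$ if $\eta$ is small. Suppose not. Then there are full convex sets $D^l_{ij}\to C_{ij}$ and points $(\alpha^l,\gamma^l)\in D^l_{13}$ such that no $\beta$ satisfies both $(\alpha^l,\beta)\in D^l_{12}$ and $(\beta,\gamma^l)\in D^l_{23}$. We may assume that $(\alpha^l,\gamma^l)\to(\alpha,\gamma)\in C_{13}$.

Choose $\beta$ with $(\alpha,\beta,\gamma)\in C$. If $(\alpha,\gamma)\in\inte C_{13}$, choose it so that $(\alpha,\beta,\gamma)\in\inte C$. By this choice or by regularity, $(\alpha,\beta)\in\inte C_{12}$ or $(\beta,\gamma)\in\inte C_{23}$. The two cases are symmetric, so assume the latter.

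Suppose first that $\alpha\in\partial B$. Since $D^l_{12}$ is full, there is $\beta^l$ with $(\alpha^l,\beta^l)\in D^l_{12}$. The point $\alpha$ has only one preimage under $pw_1$, so $(\alpha,\beta)$ is the only point of $C_{12}$ with first coordinate $\alpha$. Hence $\beta^l\to\beta$. Then $(\beta^l,\gamma^l)\in D^l_{23}$ for large $l$, a contradiction.

Suppose now that $\alpha\in\inte B$. There is $\beta_0$ with $(\alpha,\beta_0)\in\inte C_{12}$. For small $t>0$, the point $\beta'=(1-t)\beta+t\beta_0$ satisfies $(\alpha,\beta')\in\inte C_{12}$ and $(\beta',\gamma)\in\inte C_{23}$. So $(\alpha^l,\beta')\in D^l_{12}$ and $(\beta',\gamma^l)\in D^l_{23}$ for large $l$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
By Lemma~\ref{lem:dense}, it suffices to consider $w$ such that $C=C(w)$ is regular. Put $f_i=pw_i$, $H_i=V_n^{w_i}$, and
\[ U_i(\delta)=U(n,\delta)^{w_i}=\{u\in G:\|f_iu-f_i\|<\delta\}. \]
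Let $\eta$ be given by Lemma~\ref{lem:stable}, and fix $g\in U_1(\eta)$. We show that $g$ lies in the closure of $H_1H_2H_3$.

First we claim that
\begin{equation}\label{eq:three}
g\in U_1(\delta)U_2(\delta)U_3(\delta)\quad\text{for every }\delta>0.
\end{equation}
The set $(f_1g,f_3)(S)$ is full and within $\eta$ of $C_{13}$. So there is a convex set $C'\subseteq B^3$ with
\[ C'_{12}=C_{12},\qquad C'_{23}=C_{23},\qquad C'_{13}=(f_1g,f_3)(S). \]
By the lifting property, there is a quotient map $(e_1,e_2,e_3):S\to C'$ with $\|(e_1,e_3)-(f_1g,f_3)\|<\delta/2$. By Fact~\ref{fact:hom}(3), there are $u,u'\in G$ with
\[ \|(f_1,f_2)u-(e_1,e_2)\|<\delta/2,\qquad\|(f_2,f_3)u'-(e_2,e_3)\|<\delta/2. \]
Thus each of $\|f_1g-f_1u\|$, $\|f_2u-f_2u'\|$ and $\|f_3u'-f_3\|$ is less than $\delta$. The factorization $g=(gu^{-1})(uu'^{-1})u'$ now proves \eqref{eq:three}.

Let $O$ be a neighborhood of the identity in $G$. Using conjugates of \eqref{eq:open}, choose $\delta_3,\delta_2,\delta_1>0$, in this order, so that
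\[ U_3(2\delta_3)\subseteq H_3O,\qquad U_2(2\delta_2)\subseteq H_2U_3(\delta_3),\qquad U_1(\delta_1)\subseteq H_1U_2(\delta_2). \]
By \eqref{eq:three},
\begin{align*}
g\in U_1(\delta_1)U_2(\delta_2)U_3(\delta_3)&\subseteq H_1U_2(2\delta_2)U_3(\delta_3)\\
&\subseteq H_1H_2U_3(2\delta_3)\subseteq H_1H_2H_3O.
\end{align*}
As $O$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The Gurarij space and the Poulsen simplex}
We can now answer Sabok's question.

\begin{thm}\label{thm:main}
The groups $\LIso(\Gu)$ and $\Aut(\Po)$ are $100$-Steinhaus. In particular, every homomorphism from either of them into a separable topological group is continuous.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ample} and Fact~\ref{fact:KR}, the group $K$ is $10$-Steinhaus. By Theorem~\ref{thm:position}, it satisfies the hypothesis of Theorem~\ref{thm:transfer}.
\end{proof}

For the applications we need one more lemma. Its proof joins two positions by a chain of convex combinations, as in the proof of turbulence in \cite{DoMa}.

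\begin{lem}\label{lem:bounded}
For every neighborhood $O$ of the identity in $G$, there is $k$ with $O^k=G$.
\end{lem}

\begin{proof}
We may assume that $O=U(n,\delta)$. Take $k\geq 12/\delta$ and $g\in G$. Put $C=(p_n,p_ng)(S)$ and
\[ J=\{x\in S_n^{k+1}:(x_0,x_k)\in C,\ \|x_{i+1}-x_i\|\leq\delta/3\text{ for all }i<k\}. \]
Any two points of $S_n$ can be joined along a segment in $k/2$ or more equal steps of length at most $\delta/3$. So $J$ projects onto $C$. It is also full: to give the $i$-th coordinate a prescribed value, keep the chain constant between $i$ and the nearer end, and use a segment for the rest.

By the lifting property, there is a quotient map $e:S\to J$ with $\|e_0-p_n\|<\delta/3$ and $\|e_k-p_ng\|<\delta/3$. Let $u_0=1$ and $u_k=g$. For $0<i<k$, use Fact~\ref{fact:hom}(3) to find $u_i\in G$ with $\|p_nu_i-e_i\|<\delta/3$. Then $u_{i+1}u_i^{-1}\in O$ for all $i<k$, and so $g\in O^k$.
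\end{proof}

Recall that a group has the \emph{Bergman property} if, whenever it is the union of an increasing sequence of symmetric sets $W_l$, it equals $W_l^k$ for some $l$ and $k$. Equivalently, all its isometric actions on metric spaces have bounded orbits.

\begin{cor}\label{cor:algebra}
Let $G$ be $\LIso(\Gu)$ or $\Aut(\Po)$.
\begin{enumerate}
\item $G$ has a unique Polish group topology.
\item $G$ has no proper subgroup of countable index.
\item $G$ is a product of finitely many conjugates of the group $K$, which has ample generics.
\item $G$ has the Bergman property.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the identity map from $G$ to any other Polish group topology on it is continuous, and a continuous bijective homomorphism of Polish groups is a homeomorphism. For (2), a subgroup of countable index is countably syndetic. It is therefore open by Theorem~\ref{thm:main}, and equal to $G$ by Lemma~\ref{lem:bounded}.

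Let $w$ be given by Theorem~\ref{thm:transfer}. That theorem, applied with $V_0=K$, and Lemma~\ref{lem:bounded} give (3). For (4), let $G$ be the increasing union of symmetric sets $W_l$. Apply the second part of Fact~\ref{fact:KR} to the sets $\{g\in K:g^{w_i}\in W_l\}$. We get $l$ and $n$ such that $V_n^{w_i}\subseteq W_l^{10}$ for $i=1,2,3$. Then $W_l^{50}$ is a neighborhood of the identity, and Lemma~\ref{lem:bounded} applies.
\end{proof}

Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo \cite{BLLM} proved that $\LIso(\Gu)$ is extremely amenable, and that the universal minimal flow of $\Aut(\Po)$ is its action on $\Po$. The homeomorphism group of a compact metrizable space is Polish, so by Theorem~\ref{thm:main} all actions of our two groups by homeomorphisms on such spaces are continuous. This gives the following statement about the underlying discrete groups.

\begin{cor}\label{cor:dynamics}
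Every action of $\LIso(\Gu)$ by homeomorphisms on a non-empty compact metrizable space has a fixed point. Every minimal action of $\Aut(\Po)$ by homeomorphisms on such a space is a factor of its action on $\Po$.
\end{cor}

The proof of Theorem~\ref{thm:position} depends on describing the relative position of finitely many subspaces by a finite-dimensional convex set. We know of no substitute for this in operator algebras, and leave the following open.

\begin{question}
Does the automorphism group of the hyperfinite $\mathrm{II}_1$ factor contain a Steinhaus subgroup satisfying the hypothesis of Theorem~\ref{thm:transfer}, possibly with a larger fixed number of conjugates in place of three?
\end{question}

\end{document}
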